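\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Or}{\mathrm{O}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PG}{\mathrm{PG}}\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{(#1)}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Groups of Lie type and symmetric designs]{Almost simple groups of Lie type and symmetric designs with arbitrary $\lambda$}
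\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric $(v,k,\lambda)$ designs with a flag-transitive, point-primitive almost simple group of Lie type, with no restriction on $\lambda$. We determine all such designs with $v$ odd, and hence all with $\lambda$ odd. For $v$ even we obtain the classification apart from finitely many classical socles, which are not determined. For exceptional socles the result is complete, and it proves a conjecture of Alavi, Bayat and Daneshkhah.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{symmetric $(v,k,\lambda)$ design} $\D$ has $v$ points and $v$ blocks, each block being a set of $k$ points, and any two points lie in exactly $\lambda$ blocks. It is \emph{nontrivial} if $2<k<v-1$. A group $G$ of automorphisms of $\D$ is \emph{flag-transitive} if it is transitive on the incident point-block pairs, and \emph{point-primitive} if it is primitive on the points. In this paper $G$ has both properties and is almost simple, with socle $X$ of Lie type.

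Alavi, Bayat and Daneshkhah \cite{ABD} classified these designs when $\lambda$ is prime. Later work has treated affine groups with $\lambda$ prime \cite{ABDM}, non-symmetric designs with $\lambda$ prime \cite{ADM}, and the reduction to affine and almost simple groups when $\gcd(k,\lambda)$ is prime \cite{LSZ}. For arbitrary $\lambda$, the answer is known for $2$-transitive and rank three groups \cite{Ka85,De}, for $\PSL_n(q)$ with $n\le4$ \cite{L2,L3,L4}, and for $\PSU_n(q)$ with $n\le5$ \cite{U3,U4,U5}. For exceptional groups there is a reduction to three families \cite{Exc}. Our aim is to remove the hypothesis on $\lambda$ for all the remaining groups.

\begin{theorem}\label{main}
There is a finite set $\mathcal E$ of simple classical groups with the following property. Let $\D$ be a nontrivial symmetric $(v,k,\lambda)$ design with a flag-transitive, point-primitive almost simple group $G$. Let the socle $X$ be of Lie type, and not isomorphic to $\PSL_n(q)$ with $n\le4$ or $\PSU_n(q)$ with $n\le5$. Suppose that $v$ is odd, or that the point-stabiliser is parabolic, or that $X\notin\mathcal E$. Then one of the following holds:
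\begin{enumerate}[\rm(a)]
\item $X=\PSL_n(q)$, and $\D$ is the point-hyperplane design of $\PG_{n-1}(q)$ or its complement;
\item $X=\PSp_{2m}(q)$ or $\Omega_{2m+1}(q)$, and $\D$ is the design of Example~\ref{ex:polar}, with parameters $\big((q^{2m}-1)/(q-1),\,q^{2m-1},\,q^{2m-2}(q-1)\big)$;
\item $X=G_2(q)$, and $\D$ is a design of Example~\ref{ex:hex}, with the parameters in {\rm(b)} for $m=3$;
\item $X=\Omega_{2m+1}(3)$ and $\D$ is a design of Example~\ref{ex:three}, or $X=G_2(3)$ and $m=3$; in both cases, for some $\e=\pm1$,
\[(v,k,\lambda)=\big(3^m(3^m+\e)/2,\ 3^{m-1}(3^m-\e)/2,\ 3^{m-1}(3^{m-1}-\e)/2\big).\]
\end{enumerate}
\end{theorem}

Since $\mathcal E$ contains only classical groups, the theorem is unconditional for exceptional groups. It proves \cite[Conjecture 1.2]{Exc}, and it shows that the non-parabolic family for $G_2(3^f)$ left open there occurs only for $f=1$. Together with the cited results in small dimension, it also gives the following extension of \cite[Theorem 1.1]{ABD} from odd primes to all odd integers. (For $\lambda=2$ see \cite{Re}.)

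\begin{corollary}\label{odd}
Let $\D$ be a nontrivial symmetric $(v,k,\lambda)$ design with $\lambda$ odd, admitting a flag-transitive, point-primitive almost simple group of Lie type. Then $\D$ is the point-hyperplane design of a projective space, or its parameters are $(11,6,3)$, $(35,18,9)$, or those in Theorem~\ref{main}{\rm(d)} with $m\ge2$ and $\e=(-1)^m$.
\end{corollary}

One would like to take $\mathcal E=\emptyset$, and we have not proved this. What remains open is a finite problem, in which $v$ is even and the point-stabiliser is not parabolic. We know no further example, but our limiting argument gives no explicit bound on $\mathcal E$.

\subsection{Outline of proofs}
Write $\lambda/k=a/b$ in lowest terms. It is well known that $b$ divides all nontrivial subdegrees. As in \cite{Sa,ABD}, we find small subdegrees from subgroups with large normalisers, and as in \cite{Ka87,ABD}, we use the list of primitive groups of odd degree. In \cite{ABD} the primality of $\lambda$ supplies an upper bound for $k$. We replace it by three facts. First, $\gcd(k,v)$ divides $b-a$. Secondly, points and blocks afford the same permutation character, which usually identifies the block-stabiliser. Thirdly, a variance inequality bounds $k$ by means of the action on the natural module. This inequality is a form of the standard eigenvalue bound for designs, see \cite{Ha}.

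\subsection{Definitions and notation}
We follow \cite{KL} for classical groups and the types of their subgroups, and regard the Tits group as sporadic. The natural module $V$ has dimension $n$, and $q=p^f$ with $p$ prime. We write $x_p$ and $x_{p'}$ for the $p$-part and the $p'$-part of $x$. We put $[m]=(q^m-1)/(q-1)$, and $\gb nm$ is the Gaussian coefficient.

\section{Examples and Comments}

The designs below are known; see \cite[Section 2]{Exc} and \cite{De}.

\begin{example}\label{ex:polar}
Take the singular points of a symplectic space of dimension $2m$, or of an orthogonal space of dimension $2m+1$. For each such point, the singular points not perpendicular to it form a block. In the symplectic case this is the complement of the point-hyperplane design. For $q$ odd, the orthogonal case gives the complement of Higman's orthogonal design.
\end{example}

\begin{example}\label{ex:hex}
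Take the points of the generalised hexagon of $G_2(q)$, or of its dual. For each point, the points opposite to it form a block. This construction is due to Dempwolff and Kantor.
\end{example}

\begin{example}\label{ex:three}
In an orthogonal space of dimension $2m+1$ over $\mathbb F_3$, take the nonsingular points whose perpendicular hyperplane has type $\e$. For each such point, those perpendicular to it form a block. For $m=3$ the subgroup $G_2(3)$ is still flag-transitive.
\end{example}

The groups excluded from Theorem~\ref{main} behave as follows \cite{L2,L3,L4,U3,U4,U5}. For $\PSL_n(q)$ with $n\le4$, the design is a point-hyperplane design or its complement, or has parameters $(11,5,2)$, $(11,6,3)$, $(15,8,4)$ or $(35,18,9)$. For $\PSU_n(q)$ with $3\le n\le5$, the parameters are $(36,15,6)$, $(36,21,12)$, $(40,27,18)$, $(45,12,3)$ or $(63,32,16)$.

\section{Preliminaries}

Let $G$ be flag-transitive on a nontrivial symmetric design. Fix a flag $(\alpha,B)$ and put $H=G_\alpha$ and $K=G_B$. Write $\lambda/k=a/b$ in lowest terms, and put
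\[c=b-a,\qquad h=|H|/\gcd(|H|,v).\]

\begin{lemma}\label{par}
\begin{enumerate}[\rm(a)]
\item We have $k=1+a(v-1)/b$ and $bk=av+c$. The integer $b>1$ divides $k$ and $v-1$, and is coprime to $(v-1)/b$.
\item If $\Delta$ is an $H$-invariant set of points and $\alpha\notin\Delta$, then $|B\cap\Delta|=a|\Delta|/b$. So $b$ divides $|\Delta|$, and $b$ divides $|H:R|$ whenever $R\le H$ fixes a second point.
\item $\gcd(k,v)$ divides $c$, and $k/\gcd(k,v)$ divides $h$. Moreover $v<b|H|$ and $v<bch$. If $v_p\ge b$, then $k_p\le c$ and $v<bc|H|_{p'}$.
\item Points and blocks afford the same permutation character. So every conjugacy class of $G$ meets $H$ and $K$ in equally many elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\lambda/k=(k-1)/(v-1)$. The group $H$ is transitive on the blocks through $\alpha$, so $k|B\cap\Delta|=\lambda|\Delta|$, which gives (b). Part (c) follows from $bk=av+c$ and $k\mid|H|$. Part (d) holds because the incidence matrix is nonsingular.
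\end{proof}

\begin{lemma}\label{mix}
Let $\Omega$ be a transitive $G$-set of size $w$. Let $S$ and $T$ be nonempty proper subsets, invariant under $H$ and $K$ respectively. Put $s=|S|$, $t=|T|$, $j=|S\cap T|$ and
\[\rho^2=\frac{(jw-st)^2}{st(w-s)(w-t)}.\]
Then $k\rho^2\le(v-k)/(v-1)<1$ and $v\rho^2<c$. The first inequality is an equality if $K$ has just two orbits on $\Omega$.
\end{lemma}
\begin{proof}
For a point $\beta=\alpha^g$, let $F_\beta\in\mathbb R^\Omega$ be the characteristic function of $S^g$ minus the constant $s/w$. For a block $C$, put $F_C=\sum_{\beta\in C}F_\beta$. The sum of all $F_\beta$ is $G$-invariant with coordinate sum $0$, so it vanishes. Hence $\sum_C\|F_C\|^2=(k-\lambda)\sum_\beta\|F_\beta\|^2$, and so $\|F_B\|^2=(k-\lambda)s(w-s)/w$. As $K$ is transitive on $B$, the inner product of $F_B$ with $1_T-t/w$ is $k(j-st/w)$. The Cauchy--Schwarz inequality gives $\rho^2\le(k-\lambda)/k^2=c/(av+c)$. If $K$ has two orbits, the two vectors are proportional.
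\end{proof}

\begin{corollary}\label{cor}
Put $\mu=st/w$ in Lemma~\ref{mix}.
\begin{enumerate}[\rm(a)]
\item If $\mu<1$, then $v<b\max\{w^2/(st),\ st/(1-\mu)^2\}$. If $\mu\le1/2$, then $v<bw^2/(st)$.
\item Let $\Omega$ be a $G$-class of $w$ subgroups of prime order, $s>0$ of which lie in $H$. If $s^2\le w/2$, then $v<b(w/s)^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
As $j$ is an integer, $|j-\mu|\ge\min\{\mu,1-\mu\}$. For (b), let $S$ and $T$ consist of the members of $\Omega$ in $H$ and in $K$. Then $t=s$ by Lemma~\ref{par}(d).
\end{proof}

From now on $G$ is point-primitive and almost simple, with socle $X$ of Lie type in characteristic $p$. Put $H_0=H\cap X$ and $K_0=K\cap X$. By Lemma~\ref{par}(d), $X$ is transitive on blocks, so $G=XK$. If $H$ is not parabolic, then $p\mid v$ by Tits' Lemma \cite[1.6]{Se}, and so $p\nmid b$.

\begin{lemma}\label{parab}
If $H_0$ is parabolic, then $K_0$ is parabolic of the same or the opposite type. If the type of $H_0$ is self-opposite, then $b=(v-1)_p$.
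\end{lemma}
\begin{proof}
As $p\nmid v$, the group $K_0$ contains a Sylow $p$-subgroup $A$ of $X$. By the Bruhat decomposition, $A$ and $N_X(A)$ have equally many orbits on points, and therefore on blocks. So $N_X(A)$ fixes $B$, and $K_0$ is parabolic.

Let $\mathcal W_1$ and $\mathcal W_2$ be the corresponding subgroups of the Weyl group $\mathcal W$. Inner products of permutation characters count double cosets, so the Bruhat decomposition shows that $1_{\mathcal W_1}^{\mathcal W}-1_{\mathcal W_2}^{\mathcal W}$ has norm $0$. Thus a Coxeter element of $\mathcal W_1$ lies in a conjugate of $\mathcal W_2$, and the two subgroups are conjugate. Both types are invariant under the graph automorphisms induced by $G$, and the first claim follows from the Dynkin diagram. In the self-opposite case, the opposite parabolic subgroups form a suborbit of $p$-power length, and Lemma~\ref{par}(a),(b) apply.
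\end{proof}

\begin{lemma}[{\cite[Theorem 1.1]{Exc}}]\label{exc}
If $X$ is exceptional, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $X=G_2(q)$, $H$ is parabolic and $k=q^5$;
\item $X=G_2(q)$ with $p=3$, $H_0=\SL_3^\e(q){:}2$, $v=q^3(q^3+\e)/2$ and $k=q^3(q^3-\e)/6$;
\item $X=E_6(q)$, $H_0$ is parabolic of type $D_5$, and $k=1+mZ$, where $Z=[12]+q^3$ and $m<q^5+q$.
\end{enumerate}
\end{lemma}

In the next two lemmas, $X$ is one of
\begin{equation}\label{list}
\PSL_n(q)\ (n\ge5),\quad \PSU_n(q)\ (n\ge6),\quad \PSp_n(q)\ (n\ge6),\quad \POm^\e_n(q)\ (n\ge7).
\end{equation}
Also $M$ is a maximal subgroup of $G$ not containing $X$, described up to automorphisms of $X$. We say that $M$ has \emph{type $N_m$} if it is the stabiliser of a pair $\{U,U'\}$ with $V=U\oplus U'$ and $m=\dim U\le n/2$, where $U'=U^\perp$ if $X$ is not linear. For $q$ even, type $N_1$ also includes the stabiliser of a nonsingular point in an orthogonal group, and the subgroups $\Or_n^\pm(q)$ of $\Sp_n(q)\cong\Omega_{n+1}(q)$.

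\begin{lemma}[\cite{Ka87,LS}]\label{LS}
If $M$ has odd index and is not parabolic, then $q$ is odd and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $M$ has type $N_m$;
\item $M$ stabilises a decomposition of $V$ into $u\ge3$ subspaces of equal dimension, which are isometric and mutually orthogonal if $X$ is not linear;
\item $M$ is a subfield subgroup, with $q=q_0^u$ and $u$ an odd prime;
\item $q=p\equiv\pm3\pmod8$, and $(X,M\cap X)$ is one of $(\Omega_7(q),\Sp_6(2))$, $(\POm_8^+(q),\Omega_8^+(2))$ and $(\POm_8^+(q),[2^9].\PSL_3(2))$.
\end{enumerate}
\end{lemma}

If $n$ is fixed and $q\to\infty$, we write $\dim M=\lim\log_q|M|$. The following is read off from \cite[Theorems 4 and 7]{AB}.

\begin{lemma}\label{large}
Let $n$ be fixed and $q\to\infty$. If $M$ is not parabolic and $3\dim M>\dim X$, then its type is one of the following:
\begin{enumerate}[\rm(a)]
\item $N_m$, or $\Sp_{n/3}(q)\wr S_3$;
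\item a type in Table~\ref{t1};
\item a subgroup defined over $\mathbb F_{q^{1/2}}$ (including unitary subgroups of linear groups); $\Sp_n(q)$ or $\Or_n(q)$ in $\PSL_n^\pm(q)$; $\Or_{n/2}(q^2)$ with $n/2$ odd; $\Sp_2(q)\otimes\Sp_6(q)$ in $\POm_{12}^+(q)$; or $G_2(q)$ with $6\le n\le8$;
\item $\GL_3^\pm(q)\times\GL_1^\pm(q)$ in $\POm_8^+(q)$, where $G$ involves a triality.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\caption{Subgroups of maximal rank. The last four columns are explained in Proposition~\ref{rest}; $m^*$ is the odd part of $m$.}\label{t1}
\small
\begin{tabular}{lllllll}\hline
&$X$&Type&$\delta$&$\eta$&$R$&$\beta\le$\\\hline
1&$\PSL^\pm_{2m}$&$\GL_m(q^2)$&$2m^2$&$m^2+m-1$&$\SL_{m-1}(q^2)$&$\varphi(2m)$\\
2&$\PSp_{4m}$&$\Sp_{2m}(q^2)$&$4m^2$&$2m^2+2m$&$\Sp_{2m-2}(q^2)$&$\varphi(4m)$\\
3&$\PSp_{6m}$&$\Sp_{2m}(q^3)$&$12m^2$&$3m^2+3m$&$\Sp_{2m-2}(q^3)$&$6m-2$\\
4&$\PSp_{2m}$&$\GL^\pm_m(q)$&$m^2+m$&$(m^2+m)/2$&$\GL^\pm_{m-1}(q)$&$m-1$\\
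5&$\POm^\pm_{2m}$, $m\ge5$&$\GL^\pm_m(q)$&$m^2-m$&$(m^2+m)/2$&$\SL_2\times\SL^\pm_{m-2}$&$m^*+(m-1)^*-2$\\
6&$\POm^\pm_{4m}$&$\Or^\pm_{2m}(q^2)$&$4m^2$&$2m^2$&$\Omega_{2m-1}(q^2)$&$2m$\\\hline
\end{tabular}
\end{table}

\section{Proof of the main results}

We first treat exceptional groups and parabolic subgroups, with no further hypothesis.

\begin{proposition}\label{pexc}
If $X$ is exceptional, then Theorem~\ref{main}{\rm(c)} or {\rm(d)} holds.
\end{proposition}
\begin{proof}
In case (a) of Lemma~\ref{exc}, $K$ is conjugate to $H$ by Lemma~\ref{parab}, and we obtain Example~\ref{ex:hex}.

In case (b), let $q\ge9$. By \cite{Kl}, the only maximal subgroups of $X$ of order divisible by $|H_0|$ form two classes of subgroups $\SL_3^\e(q){:}2$, interchanged by a graph automorphism. Only one class contains long root elements, so $K_0$ is conjugate to $H_0$, and $|G:X|$ divides $f$. We may take the points to be nonsingular points of the $7$-dimensional module. The stabiliser in $\SL_3^\e(q)$ of any vector of this module has order divisible by $q$. Hence $q^3/3=k_3\le fq^2$, a contradiction. So $q=3$.

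In case (c), Lemma~\ref{parab} shows that $k$ is the length of an orbit of $P_1$ or $P_6$ on the cosets of $P_1$. These lengths are
\[1,\quad q(q^3+1)[8],\quad q^8(q^4+1)[5]\qquad\text{and}\qquad (q^4+1)[5],\quad q^5(q^3+1)[8],\quad q^{16}.\]
Now $(q^4+1)[5]<Z<q(q^3+1)[8]-1<2Z$. So $k_p\in\{q^5,q^8,q^{16}\}$, and this determines $m$ modulo $q^5$. For $m_0=(q-1)(q^4-q^3+1)$ we have
\[1+m_0Z=q^{12}(q^4-q^3+1)+q^6(q-1)^2.\]
Since $q\le m_0<q^5$, we get $m=m_0$ and $k_p=q^6$, a contradiction.
\end{proof}

\begin{proposition}\label{plin}
If $X=\PSL_n(q)$ with $n\ge5$ and $H$ is parabolic, then Theorem~\ref{main}{\rm(a)} holds.
\end{proposition}
\begin{proof}
\case{1} Let $H$ be the stabiliser of an $m$-space $U$, with $m\le n/2$. By Lemma~\ref{parab}, $K$ fixes a subspace $W$ of dimension $m'\in\{m,n-m\}$. The block $B$ consists of the $m$-spaces meeting $W$ in a fixed dimension $i$, so $X$ is flag-transitive. If $m=1$ we obtain (a).

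Let $m\ge2$, and put $x=m-i$ and $y=m'-i$. If $x=0$, the number of blocks through two points depends on the dimension of their sum. So $1\le x\le y$, and $k=q^{xy}\gb{m'}i\gb{n-m'}x$. Apply Lemma~\ref{mix} to $X$ acting on projective points, with $S$ and $T$ the sets of points of $U$ and $W$. This gives
\[\frac{v-k}{v-1}=q^{xy-x-y}\gb{m'}i\gb{n-m'}x\frac{E^2}{[m]^2[n-m]^2},\qquad E=\frac{[n][i]-[m][m']}{q^i}.\]
Here $(q-1)^2E\equiv q^x+q^y-1\pmod{q^2}$ and $v\equiv1+q+2q^2\pmod{q^3}$. Comparing $p$-parts gives $xy-x-y=-1$, so $x=1$. If $y\ge2$, then after multiplication by $q$ the two sides are $1-q$ and $1$ modulo $q^2$, a contradiction. If $y=1$, the blocks are the neighbourhoods in the Grassmann graph. Adjacent vertices have $q([m]+[n-m]-1)-1$ common neighbours, and vertices at distance two have $(q+1)^2$. These numbers differ for $n\ge5$.

\case{2} Let $H$ be the stabiliser of a flag $U<U^*$ of dimensions $m<n-m$, so that $G$ involves a graph automorphism. Then $K$ is conjugate to $H$. The adjacent flags number $2q[m][n-2m]$, so $b\mid2q$.

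If $m=1$, then $v=[n][n-1]$, and $k$ is one of $2q[n-2]$, $q^2[n-2][n-3]$, $2q^{n-1}[n-2]$ and $q^{2n-3}$. Reducing $bk=av+c$ modulo $[n-1]$, we find that $[n-1]$ divides $c+2b$, $(q+1)b-qc$, $qc+2b$ or $b-qc$ respectively. The first three numbers are positive and less than $[4]$. So $k=q^{2n-3}$ and $b=qc$, whence $(q-1)v+1=q^{2n-2}$. This contradicts $v\equiv1+2q\pmod{q^2}$.

Let $m\ge2$. Let $\Omega$ consist of all points and hyperplanes, let $S$ consist of the points of $U$ and the hyperplanes containing $U^*$, and define $T$ likewise for $B$. Then $\mu=2[m]^2/[n]$. Unless $q=2$ and $n=2m+1$, we have $\mu\le1/2$, and so $v<2q[n]^2/[m]^2$. In the remaining case $1-\mu=(2^{m+2}-3)/[n]$, and so $v<16[m]^2[n]^2/(2^{m+2}-3)^2$. Both bounds contradict $v=\gb nm\gb{n-m}m>q^{m(2n-3m)}$; for $(n,q)=(5,2)$ use $v=1085$.
\end{proof}

\begin{proposition}\label{ppol}
If $X$ is a unitary, symplectic or orthogonal group in \eqref{list} and $H$ is parabolic, then Theorem~\ref{main}{\rm(b)} holds.
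\end{proposition}
\begin{proof}
Let the polar space have rank $r$ and $w_r=[r](Q^{r-1+e}+1)$ points. Here $Q=q^2$ and $e\in\{\frac12,\frac32\}$ in the unitary case, and otherwise $Q=q$ and $e\in\{0,1,2\}$. In this proof Gaussian coefficients have base $Q$. Apart from case (4) below, $\alpha$ is a totally singular $m$-space $U$, and by Lemma~\ref{parab}, $K$ fixes another such $m$-space $W$. In $\POm_8^+(q)$ we use triality to replace $m=4$ by $m=1$.

\case{1} Let $m<r$. Then $v=\gb rm\prod_{l=r-m}^{r-1}(Q^{l+e}+1)$ and $b=(v-1)_p$. Put
\[i=\dim(U\cap W),\quad x=\dim(U\cap W^\perp)-i,\quad y=m-i-x,\quad r'=r-m-x.\]
By Witt's theorem, $B$ is the set of all $m$-spaces with these invariants, except that it may be half of this set when $e=r'=0$ and $x\ge2$. (A triality of $\POm_8^+(q)$ can also fuse three orbits of length $q^4(q+1)$ when $m=2$, but then $k<v/b$.)

A \emph{line} through $U$ is a pair $U_0<U<U_1$ of totally singular spaces of dimensions $m\mp1$. There are $\Lambda=[m]w_{r-m}$ such lines, each with $Q$ further points. Let $\Gamma$ be the set of these $Q\Lambda$ points.

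Give $U_0$ class $1$ if it contains $U\cap W^\perp$, class $2$ if it contains $U\cap W$ but not $U\cap W^\perp$, and class $3$ otherwise. Let $\overline W$ be the image of $W\cap U^\perp$ in $U^\perp/U$. Give $U_1$ class $1$, $2$ or $3$ according as $U_1/U$ lies in $\overline W$, in $\overline W^\perp\setminus\overline W$, or outside $\overline W^\perp$. The class sizes are
\[A_1=[y],\ A_2=Q^y[x],\ A_3=Q^{x+y}[i];\qquad z_1=[x],\ z_2=Q^xw_{r'},\ z_3=Q^{2r'+x-1+e}[x].\]
Consider the images of $U_1\cap W$ and $U_1\cap W^\perp$ in $U_1/U_0$. They show that the line has $Q-1$, $Q$ or $0$ further points with the invariants of $U$, according as the sum of the two classes is less than, equal to or greater than $4$. Hence
\begin{equation}\label{lines}
|B\cap\Gamma|\le(Q-1)\Lambda+L_0-(Q-1)L_1,
\end{equation}
where $L_0=A_1z_3+A_2z_2+A_3z_1$ and $L_1=A_2z_3+A_3z_2+A_3z_3$. Equality holds unless $e=r'=0$ and $x\ge2$. We claim that $i=x=0$.

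Suppose first that $r-m+e\ge2$. Then $v\equiv1+Q\pmod{Q^2}$, so $b=Q$, and $b\mid k$ forces $a=Q-1$. By Lemma~\ref{par}(b), $L_0\ge(Q-1)L_1$. This fails if $x=0<i$, since then $L_0=0<L_1$. If $x>0$, then $A_1z_3<(Q-1)A_2z_3$ and $A_3z_1\le A_3z_3$. Also $A_2z_2\le(Q-1)A_3z_2$ if $i>0$ or $r'=0$. So $i=0$ and $r'>0$, and the equality $L_0=(Q-1)L_1$ becomes
\[(1-Q^{-r'})(1+Q^{1-r'-e})=(Q-1)(Q^x-1)-1+Q^{-y}.\]
The left side lies strictly between $1/2$ and $2$. Thus $Q=2$, $x=1$ and $y=0$, and then $r'=1$ and $e=0$. This is $\Omega_6^+(2)$, which is excluded.

Suppose now that $r-m=1$ and $e\le1/2$. Then $m\ge2$, and $m\ge3$ if $e=0$. As $b$ is a power of $p$, the number $|B\cap\Gamma|$ is divisible by $\Lambda_{p'}$. If $x=1$, then \eqref{lines} gives $|B\cap\Gamma|=Q[m]+(Q^e-1)Q[y]-1$ with $y<m$, which is not divisible by $[m]$. If $x=0$, then $|B\cap\Gamma|=(Q-1)w_1[y]$. So $[m]/[\gcd(m,y)]$ divides $Q-1$ if $e=1/2$, and divides $2(Q-1)$ if $e=0$. This forces $y=m$, and the claim follows.

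Thus $|B\cap\Gamma|=(Q-1)\Lambda$, so $(Q-1)v+1=Qk$, and $k$ is the leading term of $v$ as a polynomial in $q$. If $m\ge2$, then
\[(1-Q^{-1})v/k\ge(1-Q^{-r})(1+Q^{-r})(1+Q^{-r-1})>1,\]
a contradiction. If $m=1$, then $(Q^r-1)(Q^{r-1+e}+1)=Q^{2r-1+e}-1$. So $e=1$, and we obtain (b).

\case{2} Let $m=r$ and $e>0$, and put $\sigma=Q^e$. The block $B$ is a sphere of some radius $u$ in the dual polar graph. Of the $\sigma[r]$ neighbours of $\alpha$, exactly $(\sigma-1)[u]$ lie in $B$ \cite[\S9.4]{BCN}. As $b$ is a power of $p$, the number $[r]/[\gcd(r,u)]$ divides $\sigma-1<Q^2$. Since $r\ge3$, this forces $u=r$. Hence $a/b=(\sigma-1)/\sigma$ and
\[1-\sigma k=(1-\sigma)v=(1-\sigma^2)\prod_{l=1}^{r-1}(1+\sigma Q^l),\qquad k=\sigma^rQ^{r(r-1)/2}.\]
The product minus $1$ has $p$-part $\min\{\sigma^2,\sigma Q\}$ if $\sigma\ne Q$, and $Q^3$ if $\sigma=Q$. This is less than $\sigma k$, a contradiction.

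\case{3} Let $m=r\ge5$ and $e=0$, and let $\dim(U\cap W)=r-u$. Then $k=q^{u(u-1)/2}\gb ru$. Apply Lemma~\ref{mix} to the singular points, with $S$ and $T$ the sets of points of $U$ and $W$. We get
\[1>k\rho^2=q^{(u-1)(u-4)/2}\gb ru E^2/[r]^2,\qquad E=q^{u-1}[r-u]-[u].\]
For $u=1$, $r-1$ and $r$ we have $|E|=q[r-2]$, $[r-2]$ and $[r]$ respectively, and then $k\rho^2>1$. For the other $u$ we have $E>q^{r-2}/2$ and $\gb ru\ge q^{r-3}[r]$, so $k\rho^2>q^{2r-7}/8\ge1$. This is a contradiction.

\case{4} Let $X=\POm_8^+(q)$, let $G$ involve a triality, and let $H_0$ have Levi type $A_1$. Then $v=[4]^2[6]$. The subdegree $3q(q+1)$ gives $b\mid3q$. Now $k=k_1q^l$ with $k_1\mid6(q+1)$, and $k>v/b>q^{10}/3$. Hence $q^5\mid k$.

Put $a'=3qa/b<3q$. Then $3(k-1)=a'(v-1)/q$, and $(v-1)/q\equiv3+6q+10q^2\pmod{q^3}$. Multiplying by $1-2q$, we obtain $3(a'+1-2q)\equiv2a'q^2\pmod{q^3}$. For $q\ge4$ this forces $a'=2q-1$ and then $q\mid2$, which is absurd. For $q=2$ and $3$, Lemma~\ref{par}(a) with $b=(v-1)_p$ gives $k=7088$ and $517689$, and these are not divisible by $q^5$.
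\end{proof}

Until Proposition~\ref{sp4}, $X$ is as in \eqref{list} and $H$ is not parabolic. If infinitely many socles gave designs outside our list, we could extract a sequence of them satisfying (H2) or (H3) below. So we assume one of the following:
\begin{enumerate}[(H1)]
\item $v$ is odd, and hence $q$ is odd;
\item we have a sequence of examples with $n\to\infty$;
\item we have a sequence of examples with $n$ and the type of $H$ fixed, and $q\to\infty$.
\end{enumerate}
Statements made under (H2) and (H3) concern all sufficiently late terms of the sequence.

\begin{lemma}\label{bign}
We always have $b\le q^{2n}$. Under {\rm(H2)}, $H$ has type $N_m$ with $m<n/4$, and $|H|\ge|X|^{2/3-o(1)}$.
\end{lemma}
\begin{proof}
There are fewer than $q^{2n}$ long root elements, and the images of $\alpha$ under them form an $H$-invariant set. This bounds $b$.

Assume (H2). Then $v<b|H|$ gives $|H|\ge|X|^{1/2}q^{-O(n)}$. By \cite[Theorem 4.1]{Li}, a non-geometric subgroup has order less than $q^{6n}$ or at most $(n+2)!$. So by Aschbacher's theorem \cite{KL}, either $H$ has type $N_m$, or $H$ is an irreducible geometric subgroup of order $|X|^{1/2}q^{O(n)}$. In both cases $H$ is a product of at most two classical groups in characteristic $p$, up to a factor $q^{O(n)}$. Write $|H|=|X|^\theta$. Then $|H|_{p'}=|X|^{\theta/2+o(1)}$ and $v_p=|X|^{(1-\theta)/2+o(1)}$. If $\theta\le0.9$, Lemma~\ref{par}(c) gives $1-\theta\le\theta/2+o(1)$. Hence $\theta\ge2/3-o(1)$. For type $N_m$ we have $\theta=(m^2+(n-m)^2)/n^2+o(1)$, and the result follows.
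\end{proof}

\begin{lemma}\label{block}
Let $H$ have type $N_m$, where $m<n/2$ unless $X$ is symplectic, and $m=1$ if $X=\Omega_7(q)$.
\begin{enumerate}[\rm(a)]
\item If $X$ is not orthogonal, then $K$ is conjugate to $H$.
\item If $X$ is orthogonal, then $K$ fixes a totally singular or nonsingular subspace $W$ with $\dim W\le m$. If $m=1$, then $K$ is the stabiliser of a nonsingular point. If $m=2$ and {\rm(H1)} or {\rm(H3)} holds, then $W$ is not a nonsingular point.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\ge K$ be maximal in $G$. Then $|G:M|$ divides $v$, and every element of $H$ is conjugate into $M$.

We first show that $M$ is parabolic or of type $N_i$, with $i<n/2$ unless $m=n/2$. Under (H2) this follows from $|M|\ge|X|^{2/3-o(1)}$, as in the last proof. Under (H1), each other subgroup in Lemma~\ref{LS} has smaller order or smaller $p$-part than $H$. (In $\POm_8^+(q)$, the types $N_m$ with $m\le3$ have even index.)

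Under (H3), $M$ is parabolic or is listed in Lemma~\ref{large}. The other subgroups in part (a) of that lemma have smaller dimension than $H$. The group $H_0$ contains elements with eigenvalues $\zeta,\zeta^{-1},1,\dots,1$, where $\zeta$ has order $(q\pm1)/\gcd(2,q-1)$, for both signs. In the linear and unitary cases it also contains elements with eigenvalues $\zeta,\zeta,\zeta^{-2},1,\dots,1$, where $\zeta$ has order $q\mp1$. No subgroup in parts (b) and (c), and no irreducible triality image, contains elements of all these kinds.

If $H_0=\Or_n^\e(q)<\Sp_n(q)$, then $|G:M|\le v$ leaves only the types $P_1$ and $\Or_n^\pm(q)$, and divisibility gives (a). For any other $H$ in a symplectic group, $M$ is not of type $\Or_n^\pm(q)$. Indeed, $H_0$ has elements without eigenvalue $1$ whose unique invariant quadratic form has either prescribed type.

In the linear and symplectic cases, $H_0$ has an element acting irreducibly and inequivalently on $U$ and $U'$. It fixes no other proper nonzero subspace. So $M$ has the type of $H$, and $K=M$. In the unitary case, $H_0$ has a semisimple element which is a sum of inequivalent irreducible nondegenerate blocks, so $M$ is not parabolic. It also has a unipotent element with Jordan blocks of sizes $m$ and $n-m$, so $M$ has type $N_m$. This proves (a).

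Let $X$ be orthogonal, and let $M$ be the stabiliser of $W$, with $\dim W\le n/2$. If $W$ is nonsingular, then $|G:M|\le v$ gives $\dim W\le m$. Some element of $H_0$ is irreducible on a nondegenerate subspace of dimension at least $n-m-2$ and trivial on its perpendicular space. So a totally singular $W$ has $\dim W\le m/2+1$, and again $\dim W\le m$. If $m=1$, the number of singular points does not divide $v$. So $W$ is nonsingular, and comparing indices gives $K=M$.

Let $m=2$. If $U$ has type $\Or_2^+(3)$, then $H$ is maximal only when $G$ interchanges the two classes of nonsingular points, and then $K$ fixes no such point. Otherwise $H_0$ has an element with no eigenvalue $\pm1$ on $U$. We can choose it to have no eigenvalue $\pm1$ on $U'$ if $n$ is even, and to fix just one nonsingular point, of prescribed class, if $n$ is odd. This proves (b).
\end{proof}

\begin{proposition}\label{rank1}
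If $H$ has type $N_1$, or $X$ is symplectic and $H$ has type $N_2$, then $X=\Omega_{2l+1}(3)$ and $\D$ is as in Example~\ref{ex:three}.
\end{proposition}
\begin{proof}
By Lemma~\ref{block}, $k$ is a subdegree, except that in (2) below $K$ may fix a point of the other class. The orbit lengths are found by projecting onto $U'$ and using Witt's theorem.

\case{1} Let $X$ be linear or unitary, or symplectic with $m=2$. Put $(x,Y)=(q,q^{n-1})$, $(-q,(-q)^{n-1})$ or $(q^2,q^{n-2})$ respectively, and $Z=xY+x-1$. Then
\[v=Y(xY-1)/(x-1),\qquad v-1=Z(Y-1)/(x-1).\]
The points lying inside $U'$ form a suborbit of length $d=(Y/x)(Y-1)/(x-1)$. So $b$ divides $(Y-1)/(x-1)$, and $Z$ divides $k-1$. A nontrivial subdegree is of one of three kinds.
\begin{itemize}
\item It is $2(Y-1)$ in the linear case or $(q+1)(Y-1)$ in the symplectic case. Then $k-1<Z$.
\item It is $\kappa(Y-1)(Y/x-1)$, where $\kappa=1$, $-1$ or $q$ respectively. Since $xY\equiv1-x\pmod Z$, we find that $Z$ divides $\kappa(2x-1)(x^2+x-1)-x^3$. This number is $q^3+q^2-3q+1$, $3q^3-q^2-3q-1$ or $q(2q^6-q^5+q^4-3q^2+1)$, and none is divisible by $Z$.
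\item It is $jd$ with $1\le j\le x^2$. As $\gcd(Z,x-1)=1$, the same reduction shows that $Z$ divides $j(2x-1)-x^3$. But this number is nonzero and smaller than $|Z|$ in absolute value.
\end{itemize}
So this case does not occur.

\case{2} Let $X=\POm_{2l}^\e(q)$ and $Y=q^{l-1}$, so that $v=Y(qY-\e)/\gcd(2,q-1)$. Then $k=Y^2-1$ or $Y\mid k$.

If $q=2$, the subdegrees are $Y^2-1$ and $Y(Y-\e)$, and $v-1=(2Y+\e)(Y-\e)$. So $2Y+\e$ divides $k-1$. But $4(k-1)\equiv-7$ or $-1$ modulo $2Y+\e$.

If $q$ is odd, the subdegree $Y(Y\pm1)/2$ gives $b\le(Y+1)/2$. If $q>2$ is even, then $b$ divides $\gcd(v-1,Y^2-1)$ and hence $q-2$, so the same bound holds. As $bk\equiv c\pmod Y$, we get $k=Y^2-1$ and $b+c=Y$. Then $b=(Y+1)/2$ and $a=1$, so $k\le qY+1$, a contradiction.

\case{3} Let $X=\Omega_{2l+1}(q)$, where $q$ may be even, so that $v=q^l(q^l+\e)/2$. If $q=2$, then $G$ is $2$-transitive and $k=v-1$. So let $q>2$. The nontrivial subdegrees of $X$ are $(q^l-\e)(q^{l-1}+\e)$, a number of copies of $d=q^{l-1}(q^l-\e)$, and, for $q$ odd, one copy of $d/2$, given by perpendicularity.

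Put $Z=(q^l+2\e)/\gcd(2,q)$, which is odd. Then $v-1=Z(q^l-\e)/\gcd(2,q-1)$. Also $b$ divides $(q^l-\e)/2$ for $q$ odd, and $f(q^l-\e)$ for $q$ even. So $Z$ divides $f(k-1)$. Note that $Z>2fq$.

If $k=(q^l-\e)(q^{l-1}+\e)$, then $q(k-1)\equiv-2(2q-3)\pmod Z$, which is impossible. So $k=jd/2$, where $j\le q-2$ and $j$ is $1$ or even. Then $2q(k-1)\equiv2(3j-q)\pmod Z$. Hence $q=3j$, and so $j=1$ and $q=3$.
\end{proof}

\begin{proposition}\label{higher}
$H$ has no type $N_m$ other than those in Proposition~\ref{rank1}, except possibly type $\Or_4^-(q)\wr S_2$ under {\rm(H3)}.
\end{proposition}
The excepted type is a triality image of line 6 of Table~\ref{t1}, and is treated in Proposition~\ref{rest}.
\begin{proof}
\case{1} Let $X$ be linear and $2\le m<n/2$. The decompositions obtained by replacing $U$ or $U'$ by the graph of a rank one map to the other summand number $2(q^m-1)[n-m]$, and $b$ divides this number. Choose $\Omega$, $S$ and $T$ as in Proposition~\ref{plin}(2), with $U'$ in place of $U^*$. Then $\mu\le1/2$ and $q^{2m(n-m)}<v<2bq^{2(n-m)}$. So $q^{n-4}<4/(q-1)$, which is false.

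\case{2} Let $X$ be symplectic and $m\ge4$, and let $K$ fix $\{W,W^\perp\}$. The points meeting $U$ in a hyperplane show that $b\mid(q^m-1)[n-m]$. Let $\Omega$ be the set of projective points. If $m<n/2$, let $S$ and $T$ consist of the points of $U$ and $W$. Then $q^{m(n-m)}<v<2bq^{2(n-m)}<2q^{3n-2m}$, which is false.

If $m=n/2$, take the points of $U\cup U^\perp$ and $W\cup W^\perp$. Then $j$ is even, and
\[\rho=\big|(j(q-1)-4)(q^m+1)+8\big|\big/\big(2(q^m-1)^2\big)\ge4/(q^m-1)^2.\]
As $v>q^{m^2}/2$ and $v\rho^2<b<q^{2m}$, we get $m=4$ and $v=q^8(q^4+1)(q^4+q^2+1)/2$. For $q$ odd, $v\equiv3$ modulo $8$ and modulo each odd prime dividing $q^2-1$, so $b$ divides $(q^2+1)^2/2$. Under (H3), $b<2q^7$. If $j(q-1)\ne4$, then $\rho^{-2}<5q^8$ and so $b>q^8/10$, a contradiction. Hence $q=3$, $j=2$ and $v=24479091$. Then $b\mid10$, and $v<9\rho^{-2}=23040000$, which is false.

\case{3} Let $X$ be unitary and $2\le m<n/2$. Put $[d]'=(q^d-(-1)^d)/(q+1)$, so that a nondegenerate $d$-space has $q^{d-1}[d]'$ nonsingular points. Consider the set
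\begin{equation}\label{swap}
\{(U\cap x^\perp)\oplus y\ :\ x\le U\text{ and }y\le U^\perp\text{ are isometric nonsingular points}\}.
\end{equation}
It shows that $b\le[m]'[n-m]'$. Let $\Omega$ be the set of nonsingular points, and let $S$ and $T$ consist of those in $U^\perp$ and $W$, where $W$ is the $m$-space fixed by $K$. Then $\mu\le1/2$ and $v<q^n([n]')^2$. For $m=2$ we have $v=q^{2n-4}[n]'[n-1]'/(q-1)$, and for $m\ge3$ we have $v>q^{6n-18}/2$. Both contradict the bound.

\case{4} Let $X$ be linear or unitary and $m=n/2$, so that (H1) or (H3) holds. Apply Corollary~\ref{cor}(b) to the subgroups of order $p$ generated by transvections. Counting the transvections on $U$, $U'$ and $V$ gives $s^2\le w/2$ and $w/s<0.6q^{2m}$. So $v<0.36\,bq^{4m}$. But $b\le q^{2m}$ and $v>q^{2m^2}/2$ in the linear case, while $b\le q^{2m-2}$ and $v>q^{2m^2}/3$ in the unitary case. As $m\ge3$, this is a contradiction.

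\case{5} Let $X$ be orthogonal and $m\ge2$. Let $\e$ and $\e'$ be the types of $U$ and $U^\perp$ when these have even dimension. For $q$ odd, the set \eqref{swap} shows that $b$ divides
\begin{equation}\label{borth}
\tfrac12(q^{m/2}-\e)(q^{(n-m)/2}-\e'),\quad \tfrac12(q^{m/2}-\e),\quad \tfrac12(q^{(n-m)/2}-\e')\quad\text{or}\quad\tfrac12(q^{n/2-1}\pm1),
\end{equation}
according as both dimensions, only $m$, only $n-m$, or neither are even. If $G$ involves a triality, a factor $3$ must be allowed. For $q>2$ even, the stabiliser of $x$ and $y$ centralises a product of two reflections in $\langle x,y\rangle$ which moves $U$. So the first expression is valid up to a factor dividing $12f$.

\case{5.1} Let $n=7$ or $m=n/2$, so that (H1) or (H3) holds. For $q$ odd, Table~\ref{t2} gives $v$ and upper bounds for $b$ and $|H|_{p'}$. In the two lines with $n=8$ we have used that $v\equiv3$ modulo $8$ and modulo each odd prime dividing $q^2-1$. For $q$ even the bounds hold up to factors $q^{o(1)}$. In every line $v_p\ge b$ and $v\ge b(b-1)|H|_{p'}$, contrary to Lemma~\ref{par}(c). The type $\Or_4^-(q)\wr S_2$ has even index.

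\begin{table}[ht]
\caption{Some orthogonal cases. The first line is used in Proposition~\ref{sp4}.}\label{t2}
\small
\begin{tabular}{lllll}\hline
$n$&Type&$v$&$b\le$&$|H|_{p'}\le$\\\hline
5&$\Or_2^\e\times\Or_3$&$q^3(q+\e)(q^2+1)/2$&$(q-\e)/2$&$2f(q-\e)(q^2-1)$\\
7&$\Or_2^\e\times\Or_5$&$q^5(q+\e)(q^4+q^2+1)/2$&$(q-\e)/2$&$2f(q-\e)(q^2-1)(q^4-1)$\\
7&$\Or_3\times\Or_4^\e$&$q^6(q^2+\e)(q^4+q^2+1)/2$&$(q^2-\e)/2$&$2f(q^2-\e)(q^2-1)^2$\\
8&$\Or_4^+\times\Or_4^-$&$q^8(q^4+1)(q^4+q^2+1)/2$&$q^2+1$&$4f(q^2-1)^2(q^4-1)$\\
8&$\Or_4^+\wr S_2$&$q^8(q^2+1)^2(q^4+q^2+1)/4$&$2$&$24f(q^2-1)^4$\\
$2m\ge10$&$N_m$&$>q^{m^2}/5$&$q^{2\lfloor m/2\rfloor}$&$8fq^{2\lfloor m^2/4\rfloor}$\\\hline
\end{tabular}
\end{table}

\case{5.2} Let $n\ge8$ and $m<n/2$, and take $W$ from Lemma~\ref{block}. Let $\Omega$ be a $G$-orbit of projective points meeting $W$, chosen nonsingular unless $W$ is totally singular. The latter case does not arise under (H1), since $v$ is odd. Let $S$ and $T$ consist of the members of $\Omega$ in $U^\perp$ and $W$.

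Under (H2), we have $s/w=(1+o(1))q^{-m}$ and $t\le\frac34q^m$. So Corollary~\ref{cor} gives $m(n-m)\le\log_qb+n+m+O(1)$. For $m\ge4$ this contradicts $b\le q^{2n}$. For $m\le3$ it contradicts $b\le q^{n/2+O(1)}$, which follows from \eqref{borth} if $q>2$. If $q=2$, then $m=2$, $\e=-1$ and $n=2l+2$. The points meeting $U$ in a $1$-space number $3(2^l-\e')(2^{l-1}+\e')$, and $3v\equiv6\pmod{2^{l-1}+\e'}$. So $b\mid9(2^l-\e')$, as required.

Now assume (H1) or (H3). If $m\ge3$, then $w<1.02q^{n-1}$, $w/s<1.15q^m$ and $\mu<0.6$. Hence $0.4q^{m(n-m)}<v<2bq^{n+m-1}$. This is impossible, since \eqref{borth} is at most $q^{n/2}$, and at most $q^{n/2-1}$ for $m$ odd.

Let $m=2$, so that $\mu\le1/2$. Suppose that $q$ is odd and $W$ is a nondegenerate $2$-space. We may count $s$, $t$ and $w$ in one class of points, since fusing the classes does not change $w^2/(st)$. The stabiliser of $W$ has index at most $v$, so $t\ge(q-\e)/2$. If $n$ is odd, then $b\le t$ and $q^{2n-4}/3<v<w^2/s<q^{n+1}$, which is false. If $n=2l+2$, then
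\[v=\frac{q^{2l}(q^{l+1}-\e\e')(q^l+\e')}{2(q-\e)},\qquad s=\frac{q^{l-1}(q^l-\e')}2,\qquad w=\frac{q^l(q^{l+1}-\e\e')}2.\]
So $v<bw^2/(st)$ and \eqref{borth} give $q^{l-1}(q^l+\e')<(q-\e)(q^{l+1}-\e\e')$. This forces $l=3$, and then $v<bw^2/(st)$ gives $b>2q^4/5$. If $W$ is totally singular or $q$ is even, then (H3) holds and $v=O(bq^n)$. Again we get $n=8$, now with $b\ge q^{4-o(1)}$.

But for $n=8$, the polynomial $v$ takes the value $3$ or $4$ at $q=\e$. So $b\le q^{3+o(1)}$ under (H3). Under (H1) we have $\e'=-\e$ and $v=q^6(q^4+1)(q^2+\e q+1)/2$. This is $3$ modulo each odd prime dividing $q-\e$, and is $3$ modulo $4$ if $4\mid q-\e$. So $b$ divides $q^3+\e<2q^4/5$. In both cases we have a contradiction.
\end{proof}

\begin{proposition}\label{wreath}
Under {\rm(H1)}, $H$ is not as in Lemma~\ref{LS}{\rm(b)--(d)}. Under {\rm(H3)}, $H$ is not of type $\Sp_{n/3}(q)\wr S_3$.
\end{proposition}
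\begin{proof}
\case{1} Let $H$ stabilise a decomposition into $u\ge3$ summands of dimension $m$, where $m\ge2$ if $X$ is orthogonal. Altering two summands as in Proposition~\ref{higher} gives $b\le\binom u2q^{2m}$. Put $C=f\binom u2(u!)^2$. Substituting the group orders in $v<b|H|$, we obtain
\begin{align*}
q^{n(n-2m)-2m+1}&<\tfrac52(16/9)^{u-1}C&&\text{(linear and unitary)},\\
q^{n(n-2m-1)/2-2m}&<\tfrac65C&&\text{(symplectic)},\\
q^{n(n-2m+1)/2-2m}&<2(64/9)^uC&&\text{(orthogonal)}.
\end{align*}
For $q\ge3$ these hold only for $\Sp_2(q)\wr S_3$ in $\PSp_6(q)$. In that case $b$ divides $3(q+1)(q^2-1)$, and $v=q^6(q^2+1)(q^4+q^2+1)/6$. Apply Corollary~\ref{cor}(b) to a class of subgroups of order $p$ generated by transvections. Here $w/s=(q^4+q^2+1)/3$ and $s\le3(q^2-1)/(p-1)$, so $s^2\le w/2$. We obtain $b>1.4q^4$, a contradiction.

\case{2} Let $H$ have type $\Or_1(q)\wr S_n$. Then $q=p$ and $|H|$ divides $2^{n-1}n!$. Also $v\ge|\Or_n(q)|/(2^{n+1}n!)$, and $v=|\Or_n(q)|/(2^nn!)$ for $q\le5$. Any four vectors of an orthonormal basis can be replaced by vectors $(\pm e_1\pm e_2\pm e_3\pm e_4)/2$, and this gives two new frames. So $b\mid2\binom n4$. Now $v<b|H|$ leaves only $q=3$ and $n=7,8,9$, where $v=28431$, $3838185$ and $1416290265$.

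We apply Lemma~\ref{par}(a). For $n=7$ it gives $b\mid10$ and $k\in\{14216,22745,8530\}$. For $n=8$ it gives $b=7$ and $k=1644937$. Each of these values of $k$ has a prime factor greater than $7$, so it does not divide $|H|$. For $n=9$ we have $b\mid4$ and $8\mid v-1$, which is impossible.

\case{3} Let $H$ be a subfield subgroup with $q=q_0^u$. Let $D$ be the dimension of the algebraic group, and let $|X|_p=q^N$. Let $d$ be the order of the group of outer diagonal automorphisms, and write $|\mathrm{Out}(X)|=d\gamma f$. Then $|H|\le\gamma fq_0^D$ and $b\le|H|_{p'}\le\gamma fq_0^{D-N}$, while $v>q_0^{(u-1)D}/(2d)$. So $q_0^{(u-3)D+N}<2d\gamma^2f^2$, which is false.

\case{4} In case (d) of Lemma~\ref{LS}, we have $v>|H|^2$ except in five cases. For $\Sp_6(2)$ with $q=3$, we have $v=3159$, so $b=2$ and $k=1580$, which does not divide $|H|$. For $\Omega_8^+(2)$ with $q=3$, we have $v=28431$, which is excluded as in (2). For these two subgroups with $q=5$, we have $v=157421875$ and $51162109375$, and $b\mid6$. For $[2^9].\PSL_3(2)$ with $q=3$, we have $v=57572775$ and $b\mid14$. In the last three cases $v>b|H|$.
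\end{proof}

\begin{proposition}\label{rest}
Under {\rm(H3)}, $H$ is as in Lemma~\ref{large}{\rm(a)}, and is not of type $\Or_4^-(q)\wr S_2$.
\end{proposition}
\begin{proof}
Let $\delta$, $\eta$ and $\beta$ be the upper limits of $\log_qv$, $\log_q|H|_{p'}$ and $\log_qb$. Since $b\le|H|_{p'}$ and $v<b|H|$, we have $\dim X\le2\dim H+\eta$. This gives $3\dim H>\dim X$, and it excludes part (d) of Lemma~\ref{large}.

\case{1} Let $H$ be as in part (c). Each maximal torus of $H_0$ is centralised by a maximal torus of $X$, which is too large to lie in $H$. So $b$ divides the index in $H$ of every such torus, and therefore $\beta=0$. Lemma~\ref{par}(c) now gives $\delta\le\eta$. This holds only for $G_2(q)$ with $n=6$ or $7$. There $\delta=7$ and $q^2-1$ divides $v$, so $k\le c^2h_{p'}\le q^{6+o(1)}$. This contradicts $k>v/b$.

\case{2} Let $H$ be as in Table~\ref{t1}. The subgroup $R$ is centralised by an element of $X\setminus H$, so $b$ divides $\gcd(v-1,|H:R|)$. Regard $v$ and $|H_0:R|$ as polynomials in $q$. Up to a factor $q^{o(1)}$, the number $b$ then divides the product of those cyclotomic factors of $|H_0:R|$ at whose roots $v$ equals $1$.

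This gives the last column of the table. For instance, in line 1 with $X$ linear, $v=\frac12q^{m^2}\prod_{i=1}^m(q^{2i-1}-1)$. At a root of unity of order $d\mid2m$, we have $|v|=0$ if $d$ is odd and $|v|=2^{2m/d-1}$ if $d$ is even. So only $d=2m$ contributes. Line 2 is the same with $q^2$ in place of $q$. In line 3, $v$ vanishes at $\pm1$. In lines 4 and 5, for $\GL_m(q)$, the polynomial $v$ is a multiple of $\prod_{i<m}(q^i+1)$ and $v(1)>1$. The unitary forms are obtained by replacing $q$ by $-q$.

In all lines $h_p=q^{o(1)}$. So $v<bch$ gives $\delta\le2\beta+\log_qh+o(1)\le2\beta+\eta+o(1)$. This leaves only the following cases.
\begin{itemize}
\item Line 5 with $m=5,6,7$. The degree of $h$ is at most $\sum_{i\le m}i^*=11$, $14$, $21$, and $\beta\le4$, $6$, $8$. This contradicts $\delta=20$, $30$, $42$.
\item Line 6 with $m=2$. Here $v$ vanishes at $q=\pm1$, so $h$ has degree at most $6$. This contradicts $\delta=16$.
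\item Line 2 with $m=2$, and line 3 with $m=1$.
\end{itemize}
In the last two cases, $v=q^8(q^2-1)(q^6-1)/2$ and $v=q^6(q^2-1)(q^4-1)/3$ respectively. Put $\Phi=q^4+1$ and $\Phi=q^4+q^2+1$ respectively. Up to factors $q^{o(1)}$, the number $b$ divides $\Phi$, and $h$ equals $(q^2+1)^2\Phi$ and $\Phi$ respectively. So the two sides of $av<bk\le bch$ agree up to $q^{o(1)}$. Hence $a=q^{o(1)}$, and $yb=x\Phi$ with positive integers $x,y=q^{o(1)}$. Moreover $\gcd(k,v)=q^{4+o(1)}$ and $k/\gcd(k,v)=hq^{o(1)}$.

In the first case it follows that $\gcd(k,q^2+1)=q^{2+o(1)}$. But $2ybk=2ya(v-1)+2x\Phi\equiv2ya+4x\pmod{q^2+1}$, a contradiction. In the second case, $\gcd(k,v)$ divides $q^3(q^2-1)$ up to a factor $q^{o(1)}$, and it divides $yc=x\Phi-ya$. If $x\ne ya$, then $c_p=q^{o(1)}$. If $x=ya$, then $yc=xq^2(q^2+1)$. Either way $\gcd(k,v)\le q^{2+o(1)}$, a contradiction.
\end{proof}

\begin{proposition}\label{sp4}
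Let $X=\PSp_4(q)$ with $q\ge4$. If $H$ is parabolic, or $v$ is odd, or $q$ is sufficiently large, then Theorem~\ref{main}{\rm(b)} holds.
\end{proposition}
\begin{proof}
We use the maximal subgroups in \cite[Tables 8.12--8.14]{BHR}. A maximal parabolic subgroup of $X$ fixes a singular point for $\Sp_4(q)$ or $\Omega_5(q)$, and part (1) of Proposition~\ref{ppol} applies with $r=2$. If $H_0$ is a Borel subgroup, then $q$ is even, $v=(q+1)^2(q^2+1)$, and all subdegrees are powers of $2$. But $b=2q$ forces $a=q-1$ and $k=q^3(q+1)/2$.

Let $H$ have type $\Or_4^\e(q)$. Any maximal subgroup of index dividing $v$ has the same type, up to a graph automorphism. For $q$ even the two classes contain different numbers of transvections. So $K$ is conjugate to $H$, and part (3) of Proposition~\ref{rank1} applies with $l=2$. It gives $q=3$, which is excluded. The type $\Or_2^\e(q)\times\Or_3(q)$ is excluded by Table~\ref{t2}.

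The other subgroups of odd index are subfield subgroups of odd degree and those of type $\Or_1(q)\wr S_5$. The former are excluded by part (3) of Proposition~\ref{wreath}. For the latter, $b\mid10$ and $|H|\le1920$. So $v<b|H|$ forces $q=5$ and $v=4875$, and then $b=2$ and $v>b|H|$.

For large $q$, the inequality $\dim X\le2\dim H+\eta$ leaves only the further types $\Sp_4(q^{1/2})$ and ${}^2B_2(q)$. These have $\delta=5$ and $\eta=3$, and are excluded as in part (1) of Proposition~\ref{rest}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Exceptional groups are covered by Proposition~\ref{pexc}, and $\PSp_4(q)$ by Proposition~\ref{sp4}; recall that $\PSp_4(3)\cong\PSU_4(2)$ and $\Sp_4(2)'\cong\PSL_2(9)$. So let $X$ be as in \eqref{list}. If $H$ is parabolic, apply Propositions~\ref{plin} and~\ref{ppol}. Otherwise we show that (d) holds under each hypothesis. Under (H1), use Lemma~\ref{LS} and Propositions~\ref{rank1}--\ref{wreath}. Under (H2), use Lemma~\ref{bign} and Propositions~\ref{rank1} and~\ref{higher}. Under (H3), use Propositions~\ref{rank1}--\ref{rest}. Thus only finitely many classical socles admit a design outside (a)--(d), and we take these as $\mathcal E$.\qed

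\medskip
\noindent\textbf{Proof of Corollary~\ref{odd}.}
The number $\lambda(v-1)=k(k-1)$ is even, so $v$ is odd. Hence Theorem~\ref{main} or the results recalled at the end of Section~2 apply. The parameter $\lambda$ is even for the complements in (a) and for the designs in (b) and (c). In (d) it is odd exactly when $\e=(-1)^m$, and $m=2$ gives $(45,12,3)$.\qed

\end{document}
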